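# A row of coins for each message: a short proof that one bit of delay gives erasure capacity 1 − p

Claude

*Autonomous unpublished manuscript*

**Abstract.** A jammer may erase $pn$ of $n$ transmitted bits, but must decide on each bit before seeing it. Dey, Jaggi, Langberg and Sarwate showed that the capacity of this channel with stochastic encoding is $1-p$. We give a self-contained proof of about one page, whose only probability estimates are Markov's inequality and the union bound. It also gives exponentially small error. We then give a short proof, by a different attack, of their companion theorem that deterministic codes cannot exceed rate $1-2p$.

## 1. Introduction

### The model and the theorems

Alice encodes a message $m\in\{1,\dots,M\}$ as a word $X\in\{0,1\}^n$. The code is *stochastic* if she may use private randomness, and *deterministic* otherwise. Its rate is $\frac1n\log_2M$.

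A jammer knows the code. He decides whether to erase $X_i$ after seeing only $X_1,\dots,X_{i-1}$, and he erases at most $pn$ bits in all. Bob receives $Y\in\{0,1,\bot\}^n$, where $\bot$ marks an erasure, and applies a deterministic decoder. Alice and Bob share no randomness.

The *maximum error* of a code is its error probability for the worst message and the worst jammer. In effect, the jammer then knows the message. The *average error* is the error probability for the worst jammer when the message is uniform and is not told to him. Under either criterion randomized jammers are no stronger than deterministic ones, since their randomness can be fixed by averaging. The capacity is the supremum of the rates achievable with error tending to $0$.

The main theorem of [1] is the following, stated here with a stronger error bound.

**Theorem 1.** *With stochastic encoding the capacity is $1-p$, under either error criterion. Moreover, for every $0<R<1-p$ there is $c>0$ such that, for all large $n$, some code of rate at least $R$ has maximum error at most $2^{-cn}$.*

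The companion theorem of [1] says that Alice's randomness is necessary. We also state it with a stronger bound.

**Theorem 2.** *Let $0<p\le 1/2$ and $0<\delta\le p/2$. For all large $n$, every deterministic code of rate at least $1-2p+4\delta$ has average error at least $\delta^2/2$. Consequently, for every $p\in[0,1]$, the capacity with deterministic encoding is at most $\max(0,1-2p)$.*

### Previous work

If the jammer also sees the current bit, the capacity is $\max(0,1-2p)$. The upper bound is due to Bassily and Smith [2], and the lower bound to Chen, Jaggi and Langberg [3].

For one bit of delay, both capacity statements above are due to Dey, Jaggi, Langberg and Sarwate [1]. Their error bound in Theorem 1 is $\exp(-\sqrt n/\mathrm{polylog}\,n)$. In Theorem 2 they prove error at least $2^{-O(1/\delta^2)}$, and state $\delta^{O(1/\delta)}$ without proof.

Theirs are the only proofs I know, and they are my basis of comparison. The later capacity theorem of [4] concerns jammers who see the current symbol. The recent paper [5] uses martingale concentration against a jammer who sees past outputs, but for authentication, where Bob may reject a jammed word. The area is surveyed in the monograph [6], whose full text I have not consulted.

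### What is new

The contribution is the simpler proofs. The stronger error bounds are by-products.

For Theorem 1, I keep two ideas from [1]. Alice's bits have biases that depend on the message and the position, and Bob makes a list from a prefix and chooses from it using the suffix. The simplification is to treat a biased coin as a single letter of a large alphabet, and to use the same likelihood score in both decoding stages.

| Step | In [1] | Here |
|---|---|---|
| Code | Base codewords, partitions into $\frac14\log_2 n$ classes, and a geometric sequence of noise levels depending on $n$ | One random matrix over a fixed alphabet |
| Making the list | Hoeffding's inequality, Hamming-ball volumes, Stirling's formula | Markov's inequality, twice |
| Separating two messages | Coherence on all large sets, pigeonholing to one pair of noise levels, and a further split into two cases | Minimum Hamming distance |
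| Choosing from the list | A tournament, with a different test set for each pair | Take the most likely message |
| Error of that choice | Sanov's theorem, locating the test threshold, Taylor estimates for divergences | One product with mean $1$ |

The last step also accounts explicitly for the jammer's adaptivity. In [1, Lemma 5], Sanov's theorem is applied on a set of unerased positions that can itself depend on the noise, which calls for an additional argument.

For Theorem 2, I keep the "wait, then push" principle and the Plotkin bound used in [1, 2]. A telescoping sum over fixed checkpoints replaces the analysis of jumps in the number of consistent codewords, the count of branch points, and Turán's theorem.

The individual tools are classical. Lemma 3 combines the usual random-coding arguments for list size [7] and minimum distance. Step 2 below is the Bhattacharyya bound, written with the product martingale familiar from the proof of Kakutani's theorem [8, Ch. 14]. Rows of coins also serve as codewords in deterministic identification [9]. No result from these sources is assumed.

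## 2. Proof of Theorem 1

### The upper bound

If the jammer erases the first $\lfloor pn\rfloor$ bits, Bob has at most $2^{n-\lfloor pn\rfloor}$ possible outputs. The average error is therefore at least $1-2^{n-\lfloor pn\rfloor}/M$. This tends to $1$ at any fixed rate above $1-p$.

### The code

Fix $\varepsilon>0$ with $R<1-p-4\varepsilon$, and put
$$
s=\lceil\varepsilon n\rceil,\qquad k=n-\lfloor pn\rfloor-2s,\qquad M=2^{k-2s}.
$$
For large $n$ the rate is at least $R$. Bob always receives at least $k+2s$ unerased bits.

A *coin* is a probability distribution $a$ on $\{0,1\}$ with $a(0),a(1)>0$. Fix a finite set $A$ of at least $2^{4/\varepsilon}$ coins, independent of $n$, whose average is the fair coin and which satisfies
$$
\sqrt{a(0)}+\sqrt{a(1)}\le 2^{\varepsilon/4}\qquad\text{for all }a\in A. \tag{1}
$$
To get such a set, take enough distinct coins with $a(1)$ close to $0$, together with their mirror images under $0\leftrightarrow1$.

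A codebook gives each message $m$ a row of coins $(a_{m,1},\dots,a_{m,n})\in A^n$. For $y\in\{0,1,\bot\}^n$, define the likelihood and the list
$$
P_m(y)=\prod_{i:\,y_i\ne\bot}a_{m,i}(y_i),\qquad L(y)=\{m: P_m(y)\ge 2^{-s}\}.
$$

**Encoder.** To send $m$, Alice tosses the coins of row $m$ independently and transmits the outcomes.

**Decoder.** Bob splits $Y$ into two words in $\{0,1,\bot\}^n$. The *head* $H$ retains only the first $k$ unerased bits, and the *tail* $T$ retains only the other unerased bits. He outputs a message $m\in L(H)$ that maximizes $P_m(T)$. Ties and an empty list are handled arbitrarily.

**Lemma 3.** *For large $n$ there is a codebook such that*

*(a) $|L(y)|<n$ for every $y$ with exactly $k$ unerased bits;*

*(b) the rows of any two different messages have the same coin in fewer than $s$ positions.*

*Proof.* Choose all the $a_{m,i}$ independently and uniformly from $A$.

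Fix $y$ as in (a). The average coin is fair, so $\mathbb E\,P_m(y)=2^{-k}$. By Markov's inequality, $m\in L(y)$ with probability at most $2^{s-k}$, and these events are independent for different $m$. A union bound over $y$ and over sets of $n$ messages shows that (a) fails with probability at most
$$
3^nM^n\,2^{(s-k)n}=(3\cdot2^{-s})^n.
$$
A union bound over pairs of messages and sets of $s$ positions shows that (b) fails with probability at most
$$
M^2\,2^n\,|A|^{-s}\le 2^{3n}\,2^{-4n}=2^{-n}.
$$
The sum of the two bounds is less than $1$ for large $n$. ∎

### The error probability

Fix this codebook, a message $m$ and a deterministic jammer. The only randomness left is in Alice's tosses. Bob decodes correctly unless $m\notin L(H)$, or some other $m'\in L(H)$ has $P_{m'}(T)\ge P_m(T)$.

**Step 1: the true message is on the list.** By independence and (1),
$$
\mathbb E\big[P_m(X)^{-1/2}\big]=\prod_{i=1}^n\Big(\sqrt{a_{m,i}(0)}+\sqrt{a_{m,i}(1)}\Big)\le 2^{s/4}.
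$$
Whatever the jammer does, $P_m(H)\ge P_m(X)$, since erasing only removes factors that are at most $1$. Markov's inequality gives
$$
\Pr[m\notin L(H)]\le\Pr\big[P_m(X)^{-1/2}>2^{s/2}\big]\le 2^{-s/4}. \tag{2}
$$

**Step 2: the true message wins on the tail.** For coins $a,b$, let
$$
B(a,b)=\sum_{x\in\{0,1\}}\sqrt{a(x)b(x)}=1-\tfrac12\sum_{x\in\{0,1\}}\big(\sqrt{a(x)}-\sqrt{b(x)}\big)^2 .
$$
Thus $0<B(a,b)\le1$, with $B(a,b)=1$ only if $a=b$. Let $\rho<1$ be the largest value of $B$ on two distinct coins of $A$. It does not depend on $n$.

Condition on the position $t$ of the $k$-th unerased bit and on the values of $X_1,\dots,X_t$. This fixes $H$, and hence the list $L(H)$. The conditioning event depends only on the first $t$ tosses, so the later tosses remain independent with their original laws. All probabilities and expectations in this step are conditional on this event.

Fix $m'\in L(H)$ with $m'\neq m$, and write $a_i=a_{m,i}$ and $b_i=a_{m',i}$. For $i>t$ put
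$$
F_i=\begin{cases}
1&\text{if bit $i$ is erased},\\[4pt]
\dfrac{1}{B(a_i,b_i)}\sqrt{\dfrac{b_i(X_i)}{a_i(X_i)}}&\text{otherwise.}
\end{cases}
$$
Here we use the delay. Given $X_1,\dots,X_{i-1}$, it is already decided which case applies, while $X_i$ still has law $a_i$. In either case
$$
\mathbb E[F_i\mid X_1,\dots,X_{i-1}]=1 .
$$
Averaging out $X_n,X_{n-1},\dots,X_{t+1}$ in turn shows that $F=\prod_{i>t}F_i$ has mean $1$.

The tail has at least $2s$ unerased positions. By Lemma 3(b), at least $s$ of them have $a_i\ne b_i$, and hence $B(a_i,b_i)\le\rho$. So for every outcome,
$$
F\ge\rho^{-s}\sqrt{P_{m'}(T)/P_m(T)} .
$$
Markov's inequality gives
$$
\Pr\big[P_{m'}(T)\ge P_m(T)\big]\le\Pr[F\ge\rho^{-s}]\le\rho^{s}. \tag{3}
$$

**Conclusion.** By Lemma 3(a), the fixed list has fewer than $n$ members. Sum (3) over $m'$, average over the conditioning, and add (2). The error probability is at most
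$$
2^{-s/4}+n\rho^{s},
$$
for every message and every jammer. Since $s\ge\varepsilon n$, this is exponentially small in $n$. ∎

**Remark.** The example of two rows that differ in at most $pn$ positions shows why many coins help. The jammer can erase those positions, and the two messages then give the same distribution of $Y$. So the rows must have distance greater than $pn$. A large alphabet makes this easy, even when every coin is nearly deterministic.

## 3. Proof of Theorem 2

Fix a deterministic code with $M\ge2^{(1-2p+4\delta)n}$ messages and average error $e$. Choose integer checkpoints
$$
\lceil(1-2p+3\delta)n\rceil=t_0<t_1<\dots<t_J=n
$$
with gaps $\lfloor\delta n\rfloor$, except that the last gap may be smaller. Since $n-t_0\le(2p-3\delta)n\le(1-3\delta)n$, we have $J+1\le1/\delta$ for large $n$.

For $j<J$, a *$j$-pattern* is a set $E$ of at most $pn$ positions with
$$
(t_j,t_{j+1}]\subseteq E\subseteq(t_j,n].
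$$
The only $J$-pattern is the empty set. Let $S_j$ be the set of messages that Bob decodes correctly whichever $j$-pattern is erased.

**Lemma 4.** *At most $1/\delta$ messages of $S_j$ have codewords with any given prefix of length $t_j$.*

*Proof.* For $j=J$ there is at most one such message. Let $j<J$, and suppose there are $r\ge2$.

Any two of their codewords differ in more than $(p-\delta)n$ positions. Otherwise those positions, together with $(t_j,t_{j+1}]$, would form a $j$-pattern under which the two messages give the same received word.

Now apply Plotkin's double count. Each position after $t_j$ separates at most $r^2/4$ pairs of these codewords, and earlier positions separate none. Hence
$$
\binom r2(p-\delta)n\le\frac{r^2}{4}(2p-3\delta)n .
$$
This rearranges to $r\delta\le2p-2\delta\le1$. ∎

A message in $S_{j+1}\setminus S_j$ can therefore be attacked starting at time $t_j$, and guessed at time $t_{j+1}$. For each $j<J$, consider this jammer.

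1. He leaves the first $t_j$ bits alone and erases all of $(t_j,t_{j+1}]$.
2. Before any further decision he has seen the first $t_{j+1}$ bits. He picks a uniformly random $m'\in S_{j+1}\setminus S_j$ whose codeword has this prefix. If there is none, he stops.
3. Since $m'\notin S_j$, some $j$-pattern makes Bob decode $m'$ wrongly. He erases the remaining positions of that pattern, if any.

This jammer respects both the delay and the budget. If the true message lies in $S_{j+1}\setminus S_j$, then by Lemma 4 he picks it with probability at least $\delta$, and Bob errs. Thus
$$
|S_{j+1}\setminus S_j|\le eM/\delta .
$$
The jammer who erases nothing shows that $M-|S_J|\le eM$. Lemma 4 also gives $|S_0|\le2^{t_0}/\delta\le M/2$ for large $n$. Therefore
$$
M\le|S_0|+\sum_{j<J}|S_{j+1}\setminus S_j|+(M-|S_J|)
\le\frac M2+\frac{(J+1)\,eM}{\delta}
\le\frac M2+\frac{eM}{\delta^2},
$$
so $e\ge\delta^2/2$.

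Letting $\delta\to0$ gives the capacity bound for $0<p\le1/2$. For $p>1/2$ the jammer can use the attacks for $p=1/2$. For $p=0$ the upper bound in Theorem 1 applies. ∎
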